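# The sharp integrability exponent for Hamiltonians of sampling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov proved that an even sampling measure for the Paley–Wiener space is the spectral measure of a Hamiltonian $\operatorname{diag}(w,1/w)$ with $w\in A_2$. We treat arbitrary sampling measures and find the optimal dependence on the ratio $\kappa$ of the sampling constants. The matrix $A_2$ characteristic of the Hamiltonian is at most $\kappa$, which is sharp within a factor of 3. The Hamiltonian belongs to weak $L^p$ for
$$p=\frac{\pi}{2\arcsin\frac{\kappa-1}{\kappa+1}},$$
and for every $\kappa>1$ it can fail to belong to $L^p$. In the even case, $w^\gamma\in A_2$ for $|\gamma|<p$, and this range cannot be enlarged.

## 1. Introduction

Let $PW_a$ be the space of entire functions of exponential type at most $a$ that are square integrable on $\mathbb R$. Throughout, $\mu$ is a positive measure on $\mathbb R$ such that
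$$c_1\int|f|^2dx\le\int|f|^2d\mu\le c_2\int|f|^2dx,\qquad f\in PW_a,\tag{1.1}$$
where $0<c_1<c_2$. Put $\kappa=c_2/c_1$.

A *Hamiltonian* on $[0,L]$ is an integrable function $H$ whose values are nonzero real positive semidefinite $2\times2$ matrices. Let $\Theta=(A,B)^T$ solve
$$J\partial_t\Theta(t,z)=zH(t)\Theta(t,z),\qquad \Theta(0,z)=e_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The space $L^2(H)$ has squared norm $\int X^*HX\,dt$. The measure $\mu$ is a *spectral measure* of $H$ if
$$\mathcal WX(z)=\pi^{-1/2}\int_0^L\Theta(t,z)^TH(t)X(t)\,dt$$
is an isometry from $L^2(H)$ into $L^2(\mu)$. If also $L=a$ and $\det H=1$ a.e., we call $H$ a *normalized Hamiltonian of $\mu$*. We write $\langle F\rangle_I$ for the average of $F$ over an interval $I$.

### Previous results

- Bessonov [B1, Theorem 1] proved that an even $\mu$ has a unique normalized Hamiltonian of the form $\operatorname{diag}(w,1/w)$, and that $w\in A_2[0,a]$. After the best rescaling of $\mu$, his estimate reads $\langle w\rangle_I\langle 1/w\rangle_I\le2^{42}\kappa^{14}$. Whether $\det H>0$ a.e. without evenness was asked in [BR] and [B1].
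- Bessonov [B2] removed evenness for measures with a density between $c_1$ and $c_2$. He showed that the diagonal entries of $H$ are then $A_2$ weights, with an unspecified bound.
- Bessonov and Denisov [BD] estimated $\sum_n(\det\int_n^{n+2}H-4)$ on the half-line by the logarithmic entropy of $\mu$. For such densities this gives an estimate of the type (b) below, without explicit dependence on $\kappa$. A general sampling measure can be singular, and then its entropy is infinite.
- Makarov and Poltoratski [MP] proved that a normalized Hamiltonian exists when $\mu$ is sampling for every $PW_t$. See [MPZ] for a recent survey.

To my knowledge, higher integrability of $H$ has been obtained only by applying the reverse Hölder inequality to these $A_2$ estimates.

### New results

Set
$$\alpha=\frac2\pi\arcsin\frac{\kappa-1}{\kappa+1}\in(0,1),\qquad p(\kappa)=\frac1\alpha .$$

**Theorem 1.** *Every $\mu$ satisfying (1.1) has a normalized Hamiltonian $H$. It is unique up to $H\mapsto N^THN$, where $N=\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$ and $\eta\in\mathbb R$. If $\mu$ is even, exactly one choice has the form $\operatorname{diag}(w,1/w)$.*

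*Let $H$ be any normalized Hamiltonian of $\mu$, and let $h=\xi^TH\xi$ with $\xi\in\mathbb R^2\setminus\{0\}$. The following hold for all intervals in $[0,a]$, with $C_\kappa$ depending only on $\kappa$.*

**(a)** $\ \langle h\rangle_I\langle 1/h\rangle_I\le\det\langle H\rangle_I\le\kappa$.

**(b)** *If the intervals $I_j$ have equal lengths and disjoint interiors, then*
$$\sum_j\big(\det\langle H\rangle_{I_j}-1\big)\le 4\,\frac{(\kappa-1)^2}{\kappa}.$$

**(c)** *If $I'\subset I$, then* $\langle H\rangle_{I'}\le C_\kappa\,(|I|/|I'|)^{\alpha}\,\langle H\rangle_I$.

**(d)** *For $\lambda\ge1$,*
$$\big|\{t\in I:\ h(t)/\langle h\rangle_I\notin[\lambda^{-1},\lambda]\}\big|\le C_\kappa\,\lambda^{-p(\kappa)}|I|.$$

*In particular, $H\in L^{p(\kappa),\infty}[0,a]$, and $h^\gamma\in A_2[0,a]$ whenever $|\gamma|<p(\kappa)$.*

**Theorem 2.** *For each $\kappa>1$, each of the following occurs for some $a$ and some even measure satisfying (1.1) with $c_2/c_1=\kappa$.*

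**(i)** $\ \langle w\rangle_{[0,a]}\langle1/w\rangle_{[0,a]}=1+\dfrac{(\kappa-1)^2}{3\kappa}>\dfrac\kappa3$.

**(ii)** *$\ \langle w\rangle_{[a-\ell,a]}\ge c\,\ell^{-\alpha}$ for some $c>0$ and all $0<\ell\le a$, and $w\notin L^{p(\kappa)}[0,a]$.*

Thus (a) is sharp within a factor of 3 and (b) within a factor of 12, uniformly in $\kappa$. The exponents in (c) and (d), and the range of $\gamma$, are exactly sharp. For example, (1.1) forces $H\in L^2$ if and only if $\kappa<3+2\sqrt2$.

Since $\langle H^{-1}\rangle_I$ is the adjugate of $\langle H\rangle_I$, we have $\det\langle H\rangle_I=\|\langle H\rangle_I^{1/2}\langle H^{-1}\rangle_I^{1/2}\|^2$. So (a) bounds the matrix $A_2$ characteristic of $H$.

Part (d) does not follow from the optimal $A_2$ bound. Power weights show that an $A_2$ characteristic of order $\kappa$ guarantees only the exponent $1+O(1/\kappa)$, whereas $p(\kappa)-1\sim4/(\pi\sqrt\kappa)$.

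No constant depends on $a$, so (a)–(d) also hold on the half-line in the setting of [B2]. These are necessary conditions; we do not characterize the Hamiltonians of sampling measures.

**Method.** Parts (a) and (b) compare Hilbert–Schmidt norms of the difference quotient operator in two equivalent inner products. The idea of measuring oscillation by $\det\int_IH$ is taken from [BD]. Part (c) is an angle argument in the spirit of the Helson–Szegő theorem. It also uses a comparison between Weyl functions and averages of $H$, of a kind known in general (see [R]); we prove the version we need. Part (d) combines (b) and (c) through a dyadic martingale.

## 2. Preliminaries

Write $\|\cdot\|_\mu$ and $\|\cdot\|_0$ for the norms of $L^2(\mu)$ and $L^2(dx)$. We use the following facts from de Branges' theory [dB].

**(F1)** There is a Hamiltonian on a finite interval $[0,L]$ with $\operatorname{tr}H=1$ such that $\tau(t)=\int_0^t\sqrt{\det H}$ is an increasing bijection onto $[0,a]$ and, for each $t$,
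$$\mathcal W\text{ maps }L^2(H,[0,t])\text{ unitarily onto }(PW_{\tau(t)},\|\cdot\|_\mu).\tag{2.1}$$
See [BR, Section 2, Lemma 3.1 and the remarks after it], applied to the de Branges space $(PW_a,\|\cdot\|_\mu)$.

**(F2)** Every normalized Hamiltonian of $\mu$ satisfies (2.1) with $\tau(t)=t$ [B1, Lemma 3.3]. The reproducing kernel of $(PW_t,\|\cdot\|_\mu)$ is then
$$k_t(z,\zeta)=\frac{A(t,z)B(t,\bar\zeta)-B(t,z)A(t,\bar\zeta)}{\pi(z-\bar\zeta)}.\tag{2.2}$$
Moreover, $\mathcal W(1_{[0,t]}e_1)=\sqrt\pi\,k_t(\cdot,0)$, so $\int_0^tH_{11}=\pi k_t(0,0)$.

**(F3)** A Hamiltonian with $\det H>0$ a.e. is determined up to reparametrization by $\Theta(L,\cdot)$. See [BR, Section 2].

Lebesgue measure corresponds to the identity Hamiltonian and the kernel $\sin t(z-\bar\zeta)/(\pi(z-\bar\zeta))$.

For real symmetric $2\times2$ matrices put $[P,Q]=\frac12\operatorname{tr}(PJQJ^T)$. The matrix $JQJ^T$ is the adjugate of $Q$, so this is the symmetric bilinear form with $[P,P]=\det P$. Polarizing $PJP=(\det P)J$ gives
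$$PJQ+QJP=2[P,Q]J.\tag{2.3}$$
For $P,Q\ge0$, the arithmetic–geometric mean inequality gives $[P,Q]\ge\sqrt{\det P\det Q}$. Hence, for measurable $E$,
$$\det\int_EH=\iint_{E\times E}[H(s),H(t)]\,ds\,dt\ge\Big(\int_E\sqrt{\det H}\Big)^2.\tag{2.4}$$
Finally,
$$0<P\le Q\quad\Longrightarrow\quad Q\le\frac{\det Q}{\det P}\,P,\tag{2.5}$$
because both eigenvalues of $P^{-1/2}QP^{-1/2}$ are at least 1.

## 3. Existence, uniqueness, and part (a)

Let $R_zf(x)=(f(x)-f(z))/(x-z)$. This operator preserves every $PW_t$.

**Lemma 3.** *If $H$ satisfies (2.1), then $\det\int_IH\le\kappa\,|\tau(I)|^2$ for every interval $I$.*

*Proof.* The differential equation gives $\Theta(t,z)^T-e_1^T=z\int_0^t\Theta(s,z)^TH(s)J\,ds$. By Fubini's theorem,
$$R_0\mathcal W=\mathcal WV,\qquad VX(s)=J\int_s^LH(t)X(t)\,dt.\tag{3.1}$$
Let $I=[t_1,t_2]$. Consider the operator induced by $R_0$ on the quotient $PW_{\tau(t_2)}/PW_{\tau(t_1)}$.

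With the quotient norm from $L^2(\mu)$, it is unitarily equivalent to the compression of $V$ to $L^2(H,I)$. Under the isometry $X\mapsto H^{1/2}X$, this compression has the kernel $1_{s<t}H(s)^{1/2}JH(t)^{1/2}$. Its squared Hilbert–Schmidt norm is therefore
$$\iint_{t_1<s<t<t_2}2[H(s),H(t)]\,ds\,dt=\det\int_IH .$$
With the quotient norm from $L^2(dx)$, the same computation for the identity Hamiltonian gives $|\tau(I)|^2$.

The quotient norms inherit (1.1). So the two operators are similar through a map $S$ with $\|S\|\|S^{-1}\|\le\sqrt\kappa$, and the lemma follows. ∎

**Existence.** Take $H$ from (F1) and let $Z=\{\det H=0\}$. By (2.4), $\det\int_{I\setminus Z}H\ge|\tau(I)|^2>0$. Lemma 3 and (2.5) give
$$\int_IH\le\kappa\int_{I\setminus Z}H.$$
Taking traces, $|I|\le\kappa|I\setminus Z|$ for every interval $I$. By the Lebesgue density theorem, $|Z|=0$. Thus $\tau'>0$ a.e., and $\tau^{-1}$ is absolutely continuous. The formula $\tilde H(\tau(t))=H(t)/\tau'(t)$ then defines a normalized Hamiltonian of $\mu$.

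**Uniqueness.** Replacing $H$ by $N^THN$ replaces $\Theta$ by $N^{-1}\Theta$ and preserves spectral measures. Conversely, two normalized Hamiltonians have the same kernel $k_a$. Setting $\zeta=0$ in (2.2) shows that their functions $B(a,\cdot)$ agree. Then (2.2) shows that their functions $A(a,\cdot)$ differ by a real multiple of $B(a,\cdot)$. Now apply (F3).

Changing the sign of $H_{12}$ reflects the spectral measure. So for even $\mu$, uniqueness gives $-H_{12}=H_{12}+\eta H_{11}$ for some $\eta$. Hence $H_{12}/H_{11}$ is constant, and exactly one $N$ makes $H$ diagonal.

**Part (a).** The upper bound is Lemma 3. For the other inequality, assume $|\xi|=1$. In an orthonormal basis starting with $\xi$,
$$H=\begin{pmatrix}h&g\\g&(1+g^2)/h\end{pmatrix}.$$
By the Cauchy–Schwarz inequality,
$$\det\langle H\rangle_I=\langle h\rangle_I\langle1/h\rangle_I+\langle h\rangle_I\langle g^2/h\rangle_I-\langle g\rangle_I^2\ge\langle h\rangle_I\langle1/h\rangle_I.\qquad∎$$

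From now on $H$ is normalized. Part (a), (2.4) and (2.5) give the doubling property
$$\int_IH\le\kappa\Big(\frac{|I|}{|I'|}\Big)^2\int_{I'}H,\qquad I'\subset I.\tag{3.2}$$

Replacing $\mu$ by $\mu/c_1$ corresponds to replacing $H$ by $DHD$ with $D=\operatorname{diag}(c_1^{1/2},c_1^{-1/2})$. This does not affect (a)–(d). **In Sections 4–6 we assume $c_1=1$ and $c_2=\kappa$.** The constants in $\lesssim$ and $\asymp$ depend only on $\kappa$.

## 4. Proof of part (b)

Fix $y>0$ and let $R=R_{iy}$ act on $PW_a$. Let $\mathcal N_\mu$ and $\mathcal N_0$ be its squared Hilbert–Schmidt norms for the two inner products. Put
$$b(s,t)=[H(s),H(t)]-1\ge0 .$$

**Lemma 4.** *We have $\mathcal N_0=y^{-2}\sinh^2(ay)$ and*
$$\mathcal N_\mu-\mathcal N_0\ge\frac{e^{2ay}}4\int_0^a\!\!\int_0^ab(s,t)e^{-2y|t-s|}\,ds\,dt.$$

*Proof.* Let $M$ solve $M'=-iyJHM$ with $M(0)=1$, and put $U(s,t)=M(s)M(t)^{-1}$. We have $R=R_0(1+iyR)$. So by (3.1), the function $Y=\mathcal W^{-1}R\mathcal WX$ solves $Y'=-JH(X+iyY)$ with $Y(a)=0$. Thus
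$$Y(s)=\int_s^aU(s,t)JH(t)X(t)\,dt.$$
Consequently,
$$\mathcal N_\mu=\int_0^a\operatorname{tr}\big(G(t)JH(t)J^T\big)dt,\qquad G(t)=\int_0^tU(s,t)^*H(s)U(s,t)\,ds\ge0 .$$

Differentiation gives $G'=H+iy(HJG+GJH)$. Write $G=P+igJ$, with $P\ge0$ real symmetric and $g$ real. By (2.3),
$$P'=(1+2yg)H,\qquad g'=2y[H,P],\qquad \mathcal N_\mu=2\int_0^a[H,P]\,dt=\frac{g(a)}y .$$
So $q=1+2yg$ satisfies $q\ge1$, $q(0)=1$, $q(a)=1+2y^2\mathcal N_\mu$, and
$$q'(t)=4y^2\int_0^t(1+b(s,t))\,q(s)\,ds .$$
Variation of constants gives
$$q(r)=\cosh 2yr+4y^2\iint_{0<s<t<r}\cosh\big(2y(r-t)\big)\,b(s,t)\,q(s)\,ds\,dt .$$

For the identity Hamiltonian $b=0$, which gives $\mathcal N_0$. In general the formula shows that $q(s)\ge\cosh2ys$. Insert this bound into the integral with $r=a$, and use $\cosh x\ge e^x/2$ and the symmetry of $b$. ∎

**Lemma 5.** $\ \mathcal N_\mu\le\frac12(\kappa+\kappa^{-1})\,\mathcal N_0$.

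*Proof.* Adjoints and traces refer to the Lebesgue inner product. Define $T$ by $(Tf,f)_0=\|f\|_\mu^2$, so that $1\le T\le\kappa$. The bilinear form
$$\Phi(S_1,S_2)=\operatorname{tr}(S_1R^*S_2R)$$
is nonnegative on pairs of nonnegative operators. Also $\mathcal N_0=\Phi(1,1)$ and $\mathcal N_\mu=\Phi(T^{-1},T)$.

We claim that $\Phi(1,T)=\Phi(T,1)$. Write $f(x)=(2\pi)^{-1/2}\int_{-a}^a\varphi(t)e^{ixt}dt$. In terms of $\varphi$, we have $R=R_+\oplus R_-$ on $L^2[0,a]\oplus L^2[-a,0]$, where
$$R_\pm\varphi(s)=i\int_s^{\pm a}e^{-y(t-s)}\varphi(t)\,dt.$$
The kernels depend only on $t-s$. Hence the conjugations $C_\pm\varphi(t)=\overline{\varphi(\pm a-t)}$ satisfy $C_\pm R_\pm C_\pm=R_\pm^*$. These conjugations preserve $|f|$ on $\mathbb R$, so they commute with the diagonal blocks $T_\pm$ of $T$. Therefore
$$\operatorname{tr}(T_\pm R_\pm R_\pm^*)=\operatorname{tr}(T_\pm R_\pm^*R_\pm).$$
Adding the two identities proves the claim.

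As in the proof of the Kantorovich inequality, $\kappa T^{-1}\le1+\kappa-T$. Hence
$$\kappa\,\mathcal N_\mu\le(1+\kappa)\Phi(1,T)-\Phi(T,T).$$
By the claim, the right side equals
$$\frac{1+\kappa^2}2\Phi(1,1)-\frac12\Phi(T-1,T-1)-\frac12\Phi(\kappa-T,\kappa-T)\le\frac{1+\kappa^2}{2}\mathcal N_0.\qquad∎$$

Lemmas 4 and 5 give
$$y^2\int_0^a\!\!\int_0^ab(s,t)e^{-2y|t-s|}\,ds\,dt\le\frac{(\kappa-1)^2}{2\kappa}.$$
If $|I_j|=\ell$, then (2.4) gives $\det\langle H\rangle_{I_j}-1=\ell^{-2}\iint_{I_j\times I_j}b$. Taking $y=1/\ell$ proves (b) with the constant $e^2/2<4$. ∎

## 5. Proof of part (c)

### 5.1. Intervals starting at the origin

The number $k_t(z,z)$ is the squared norm of evaluation at $z$. By (1.1), it lies between $\kappa^{-1}$ and $1$ times its value for Lebesgue measure. In particular, $\langle H_{11}\rangle_{[0,r]}\in[\kappa^{-1},1]$. Since $1\le\det\langle H\rangle_{[0,r]}\le\kappa$, completing the square gives real numbers $\beta_r$ with
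$$\xi^T\langle H\rangle_{[0,r]}\,\xi\asymp(\xi_1+\beta_r\xi_2)^2+\xi_2^2.\tag{5.1}$$

For $r/2\le r'\le r$ we have $\langle H\rangle_{[0,r']}\le2\langle H\rangle_{[0,r]}$. Testing on $\xi=(-\beta_r,1)^T$ gives $|\beta_{r'}-\beta_r|\lesssim1$. By iteration, $|\beta_r-\beta_\ell|\lesssim1+\log(\ell/r)$ for $0<r\le\ell\le a$. Therefore
$$\langle H\rangle_{[0,r]}\lesssim\big(1+\log(\ell/r)\big)^2\langle H\rangle_{[0,\ell]}\lesssim(\ell/r)^\alpha\langle H\rangle_{[0,\ell]}.\tag{5.2}$$

### 5.2. Averages of $H$ and solutions on the imaginary axis

Fix $r\in(0,a]$. For $y>0$ put
$$\rho(t,y)=\pi y\,k_t(iy,iy)=\operatorname{Im}\big(A(t,iy)\overline{B(t,iy)}\big).$$
The comparison of kernels above gives
$$\frac{\sinh2ty}{2\kappa}\le\rho(t,y)\le\frac{\sinh 2ty}2.\tag{5.3}$$

Taking real and imaginary parts entrywise at $z=iy$, we have $\operatorname{Im}(\Theta\Theta^*)=-\rho J$ and $\det\operatorname{Re}(\Theta\Theta^*)=\rho^2$. So the matrix
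$$Q(y)=\frac{J\operatorname{Re}\big(\Theta(r,iy)\Theta(r,iy)^*\big)J^T}{\rho(r,y)}$$
is positive definite with $\det Q(y)=1$. For real $\xi$,
$$\partial_t|\xi^TJ\Theta(t,iy)|^2=2\operatorname{Re}\big(iy\,\xi^TH\Theta\Theta^*J^T\xi\big)=2y\rho(t,y)\,\xi^TH(t)\xi .$$
Integrating, with $e_2=Je_1$, we obtain
$$Q(y)=\frac{e_2e_2^T}{\rho(r,y)}+2y\int_0^r\frac{\rho(t,y)}{\rho(r,y)}H(t)\,dt.\tag{5.4}$$

**Lemma 6.** *For $0<\ell\le r$ we have $Q(1/\ell)\asymp\langle H\rangle_{[r-\ell,r]}$.*

*Proof.* Let $y=1/\ell$ and $I=[r-\ell,r]$. On the right half of $I$, (5.3) gives $\rho(t,y)/\rho(r,y)\gtrsim1$. The lower bound follows from (5.4) and (3.2).

For the upper bound, (5.3) gives $\rho(t,y)/\rho(r,y)\le\kappa e^{-2y(r-t)}$. By (3.2),
$$\int_{[r-n\ell,r]\cap[0,r]}H\le\kappa n^2\int_IH,\qquad n\ge1.$$
So the integral term in (5.4) is $\lesssim\sum_nn^2e^{-2n}\langle H\rangle_I$. For the first term, (5.1) and (3.2) give $e_2e_2^T\lesssim\langle H\rangle_{[0,r]}\lesssim ry\langle H\rangle_I$, while $\rho(r,y)\ge ry/\kappa$. ∎

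### 5.3. The sharp growth estimate

**Lemma 7.** *If $Y\ge y_0\ge1/r$, then $Q(Y)\lesssim(Y/y_0)^\alpha Q(y_0)$.*

*Proof.* Replace $H(t)$ by $H(t/y_0)$ on $[0,ay_0]$, and $\mu(E)$ by $\mu(y_0E)/y_0$. This preserves the sampling constants and replaces $\Theta(t,z)$ by $\Theta(t/y_0,y_0z)$. So we may assume that $y_0=1$ and $r\ge1$.

**Step 1: a Herglotz function.** Fix a real unit vector $\xi$ and put
$$u(z)=\xi^TJ\Theta(r,z),\qquad v(z)=\xi^T\Theta(r,z),\qquad m=-v/u.$$
Formula (2.2) becomes $\pi(z-\bar\zeta)k_r(z,\zeta)=u(z)v(\bar\zeta)-v(z)u(\bar\zeta)$. Since $k_r(z,z)>0$, the function $u$ has only real zeros, and $m$ maps the upper half-plane into itself. Moreover,
$$\omega(y):=\operatorname{Im}m(iy)=\frac{\rho(r,y)}{|u(iy)|^2}=\frac1{\xi^TQ(y)\xi}.\tag{5.5}$$

By Lemma 6 and Cauchy–Schwarz, $\omega(y)/y\lesssim\int_{r-1/y}^rh^{-1}dt$ with $h=\xi^TH\xi$. This tends to 0 as $y\to\infty$. So the Herglotz representation of $m$ has no linear term, and there is a positive measure $\nu$ such that, for nonreal $z$ and $\zeta$,
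$$\frac{\pi k_r(z,\zeta)}{u(z)\overline{u(\zeta)}}=\int\frac{d\nu(x)}{(x-z)(x-\bar\zeta)},\qquad \omega(y)=\int\frac{y\,d\nu(x)}{x^2+y^2}.\tag{5.6}$$

We shall prove
$$\int_{|x|\ge Y}\frac{d\nu(x)}{x^2}\lesssim Y^{\alpha-1}\omega(1),\qquad Y\ge1.\tag{5.7}$$
Put $\delta=(1-\alpha)/2\in(0,\frac12)$. Then $\cos\pi\delta=(\kappa-1)/(\kappa+1)$, that is,
$$\tan^2(\pi\delta/2)=1/\kappa.\tag{5.8}$$
The left side of (5.7) is at most $2\omega(1)$, so in proving (5.7) we may assume $Y\ge4/\delta$.

**Step 2: two test functionals.** On $(1,Y)$ define
$$d\sigma(y)=\frac{\sin\pi\delta}\pi(y-1)^{\delta-1}(Y-y)^{-\delta}dy.$$
The substitution $t=(y-1)/(Y-y)$ and Euler's beta integral give
$$\int\frac{d\sigma(y)}{y+\zeta}=(1+\zeta)^{\delta-1}(Y+\zeta)^{-\delta},\qquad\operatorname{Re}\zeta>-1.\tag{5.9}$$
For $f\in PW_r$ and $x\in\mathbb R$ put
$$\Lambda_\pm f=\int\frac{f(\pm iy)}{u(\pm iy)}\,d\sigma(y),\qquad g(x)=\int\frac{d\sigma(y)}{x-iy}=i(1+ix)^{\delta-1}(Y+ix)^{-\delta}.$$

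The dual norms on $PW_r$ satisfy $\|\Lambda\|_\mu^2\le\|\Lambda\|_0^2\le\kappa\|\Lambda\|_\mu^2$. With $\mathcal E=|(\Lambda_+,\Lambda_-)_0|$, it follows that
$$\|\Lambda_++\Lambda_-\|_\mu^2\le\|\Lambda_+-\Lambda_-\|_0^2+4\mathcal E\le\kappa\|\Lambda_+-\Lambda_-\|_\mu^2+4\mathcal E .$$
By (5.6), $\pi\|\Lambda_+\pm\Lambda_-\|_\mu^2=\int|g\pm\bar g|^2d\nu$. Hence
$$\int F\,d\nu\le\pi\mathcal E,\qquad F=(\operatorname{Re}g)^2-\kappa(\operatorname{Im}g)^2.\tag{5.10}$$

**Step 3: an upper bound for $\mathcal E$.** The Lebesgue reproducing kernel gives
$$\mathcal E\le\iint\frac{\sinh r(y-y')}{\pi(y-y')}\,\frac{d\sigma(y)\,d\sigma(y')}{|u(iy)|\,|u(iy')|}.$$
For $y\ge1$ we have $\omega(y)\le y\,\omega(1)$ by (5.6). So (5.3) and (5.5) give $|u(iy)|^{-2}\lesssim ye^{-2ry}\omega(1)$.

For $y=y'+d$ with $d\ge0$ and $y'\ge1$, the assumption $r\ge1$ gives
$$yy'e^{-r(y+y')}\frac{\sinh rd}{d}=y'(y'+d)e^{-2ry'}\frac{1-e^{-2rd}}{2d}\le y'\big(ry'+\tfrac12\big)e^{-2ry'}\le1.$$
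Therefore $\mathcal E\lesssim\omega(1)\big(\int y^{-1/2}d\sigma\big)^2$.

Now use $y^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(y+t)^{-1}dt$ together with (5.9):
$$\int y^{-1/2}d\sigma\le\frac{Y^{-\delta}}\pi\int_0^\infty t^{-1/2}(1+t)^{\delta-1}dt\lesssim Y^{-\delta}.$$
The last integral converges because $\delta<\frac12$. Thus
$$\mathcal E\lesssim Y^{-2\delta}\omega(1).\tag{5.11}$$

**Step 4: a lower bound for $F$.** The function $F$ is even and continuous. For $x>0$ we have $F(x)=|g(x)|^2\psi(\vartheta(x))$, where
$$\psi(\vartheta)=\cos^2\vartheta-\kappa\sin^2\vartheta,\qquad\vartheta(x)=\arg g(x)=(1-\delta)\arctan\frac1x+\delta\arctan\frac Yx .$$
On $[0,\pi/2]$ the function $\psi$ is Lipschitz and strictly decreasing. By (5.8), it vanishes at $\pi\delta/2$.

Since $\vartheta(x)\le\pi\delta/2+\arctan(1/x)$, the negative part of $\psi(\vartheta(x))$ is $\lesssim(1+x^2)^{-1/2}$. Also $|g(x)|^2\le Y^{-2\delta}(1+x^2)^{\delta-1}$. As $\delta<\frac12$, the negative part of $F$ satisfies
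$$F_-(x)\lesssim\frac{Y^{-2\delta}}{1+x^2},\qquad\text{so}\qquad\int F_-\,d\nu\lesssim Y^{-2\delta}\omega(1).$$

For $x\ge Y\ge4/\delta$ we have $\vartheta(x)\le\delta/4+\pi\delta/4<\pi\delta/3$ and $|g(x)|^2\ge1/(2x^2)$. Hence $F(x)\gtrsim x^{-2}$ for $|x|\ge Y$.

These two bounds, with (5.10) and (5.11), prove (5.7), since $2\delta=1-\alpha$.

**Step 5: conclusion.** By (5.7),
$$\nu\{2^j\le|x|<2^{j+1}\}\lesssim2^{j(1+\alpha)}\omega(1),\qquad j\ge0.$$
Also $\nu([-1,1])\le2\omega(1)$. Thus $\nu([-Y,Y])\lesssim Y^{1+\alpha}\omega(1)$ for all $Y\ge1$, and
$$\omega(Y)\le\frac{\nu([-Y,Y])}Y+Y\int_{|x|\ge Y}\frac{d\nu}{x^2}\lesssim Y^\alpha\omega(1).$$

The constant does not depend on $\xi$, so (5.5) gives $Q(1)\lesssim Y^\alpha Q(Y)$. Taking inverses gives $Q(Y)^{-1}\lesssim Y^\alpha Q(1)^{-1}$. Since $\det Q=1$, we have $Q^{-1}=JQJ^T$. Hence $Q(Y)\lesssim Y^\alpha Q(1)$. ∎

### 5.4. Arbitrary intervals

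Lemmas 6 and 7 give
$$\langle H\rangle_{[r-\ell',r]}\lesssim(\ell/\ell')^\alpha\langle H\rangle_{[r-\ell,r]},\qquad0<\ell'\le\ell\le r\le a.\tag{5.12}$$
Let $I'\subset I$, and let $r$ be the right endpoint of $I'$.

- If $r\ge|I|$, put $I^*=[r-|I|,r]$ and apply (5.12).
- If $r<|I|$, put $I^*=[0,|I|]$. Apply (5.12) with $\ell=r$, and then (5.2).

In both cases $\langle H\rangle_{I'}\lesssim(|I|/|I'|)^\alpha\langle H\rangle_{I^*}$. The intervals $I$ and $I^*$ have equal lengths and both contain $r$. Applying (3.2) to their union gives $\langle H\rangle_{I^*}\le4\kappa\langle H\rangle_I$. This proves (c). ∎

## 6. Proof of part (d)

Scale $\xi$ so that $\langle h\rangle_I=1$. Let $\mathcal D_n$ be the partition of $I$ into $2^n$ equal intervals, and let $h_n=\langle h\rangle_D$ on each $D\in\mathcal D_n$. By (c),
$$h_n\le\lambda_n:=C_0\,2^{n\alpha},$$
where $C_0$ depends only on $\kappa$.

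Write the averages of $h$ over the two halves of $D$ as $(1\pm d_D)\langle h\rangle_D$. By (a) and Jensen's inequality on each half,
$$\det\langle H\rangle_D\ge\langle h\rangle_D\langle1/h\rangle_D\ge\frac1{1-d_D^2}\ge1+d_D^2 .$$
So (b) gives $\sum_{D\in\mathcal D_n}d_D^2\lesssim1$, uniformly in $n$.

Fix $n_0\ge0$. Define $\Psi(x)=0$ for $x\le\lambda_{n_0}$, and
$$\Psi(x)=x\log(x/\lambda_{n_0})-x+\lambda_{n_0}\qquad\text{for }x\ge\lambda_{n_0}.$$
The function $x\log x-\Psi(x)$ is convex on $(0,\infty)$. Hence, for $x>0$ and $|d|<1$,
$$\frac{\Psi((1+d)x)+\Psi((1-d)x)}2-\Psi(x)\le\frac x2\sum_\pm(1\pm d)\log(1\pm d)\le xd^2 .$$
It follows that
$$\langle\Psi(h_{n+1})\rangle_I-\langle\Psi(h_n)\rangle_I\le2^{-n}\lambda_n\sum_{D\in\mathcal D_n}d_D^2\lesssim2^{-n}\lambda_n .$$

We have $\Psi(h_{n_0})=0$ and $h_n\to h$ a.e. Since $\alpha<1$, Fatou's lemma gives
$$\langle\Psi(h)\rangle_I\lesssim\sum_{n\ge n_0}2^{-n}\lambda_n\lesssim2^{-n_0}\lambda_{n_0}.$$
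Now $\Psi\ge0$, and $\Psi(x)\ge\lambda_{n_0}$ for $x\ge3\lambda_{n_0}$. Thus $|\{t\in I:h>3\lambda_{n_0}\}|\lesssim2^{-n_0}|I|$ for every $n_0$. This gives
$$|\{t\in I:\ h>\lambda\langle h\rangle_I\}|\lesssim\lambda^{-1/\alpha}|I|,\qquad\lambda>0.\tag{6.1}$$

For the lower tail, choose $\tilde\xi$ with $\det(\xi,\tilde\xi)=1$ and $\xi^T\langle H\rangle_I\tilde\xi=0$. Put $\tilde h=\tilde\xi^TH\tilde\xi$. Then $h\tilde h\ge\det H=1$ and $\langle h\rangle_I\langle\tilde h\rangle_I=\det\langle H\rangle_I\le\kappa$. Therefore
$$\frac{\langle h\rangle_I}h\le\kappa\,\frac{\tilde h}{\langle\tilde h\rangle_I}.$$
Applying (6.1) to $\tilde h$ completes the proof of (d).

Integrating (d) bounds the averages over $I$ of $(h/\langle h\rangle_I)^{\pm\gamma}$, uniformly in $I$, whenever $|\gamma|<p(\kappa)$. So $h^\gamma\in A_2[0,a]$. Taking $\xi=e_1$ and $\xi=e_2$ in (6.1) gives $H\in L^{p(\kappa),\infty}$. Theorem 1 is proved. ∎

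## 7. Proof of Theorem 2

**(i)** Take $a=1$ and $\mu=dx+\pi(\kappa-1)\delta_0$. Since $\pi|f(0)|^2\le\|f\|_0^2$ on $PW_1$, (1.1) holds with $c_1=1$ and $c_2=\kappa$. Inverting this rank-one perturbation gives
$$\int_0^rw=\pi k_r(0,0)=\frac r{1+(\kappa-1)r}.$$
Hence $w(r)=(1+(\kappa-1)r)^{-2}$. So $\langle w\rangle_{[0,1]}=1/\kappa$ and $\langle1/w\rangle_{[0,1]}=(\kappa^2+\kappa+1)/3$. Their product is the stated value.

**(ii)** Take $a=\pi/2$ and $\varepsilon=\frac{\kappa-1}{\kappa+1}=\sin\frac{\pi\alpha}2$. Let
$$\mu=\sum_{n\ge0}\big(1-\varepsilon(-1)^n\big)\big(\delta_{n+1/2}+\delta_{-n-1/2}\big).$$
On $PW_\pi\supset PW_a$ we have $\sum_{n\in\mathbb Z}|f(n+\frac12)|^2=\|f\|_0^2$. So (1.1) holds with $c_1=1-\varepsilon$ and $c_2=1+\varepsilon$, whose ratio is $\kappa$.

Write $f(x)=(2\pi)^{-1/2}\int_{-a}^a\varphi(t)e^{ixt}dt$. Then $\|f\|_\mu^2=(T\varphi,\varphi)$ with $T=1-\varepsilon K$, where $K$ is a self-adjoint contraction on $L^2[-a,a]$.

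The Abel means of $\sum_{n\ge0}2(-1)^n\cos((n+\frac12)\theta)$ converge to $1/\cos(\theta/2)$, locally uniformly on $(-\pi,\pi)$. Therefore
$$K\varphi(t)=\int_{-a}^a\frac{\varphi(s)\,ds}{2\pi\cos\frac{t-s}2}$$
for $\varphi$ compactly supported in $(-a,a)$. By monotone convergence the formula holds for every nonnegative $\varphi\in L^2$. In particular, $T^{-1}=\sum_{n\ge0}\varepsilon^nK^n$ preserves pointwise positivity.

Let $g_\pm(t)=(a\mp t)^{-\alpha/2}$. These functions lie in $L^2[-a,a]$. We have
$$2\cos\frac{t-s}2\le\pi-(t-s)=(a-t)+(a+s).$$
Hence
$$Kg_-(t)\ge\frac1\pi\int_0^\pi\frac{x^{-\alpha/2}\,dx}{(a-t)+x}\ge\frac{g_+(t)}{\sin(\pi\alpha/2)}-\frac1\pi\int_\pi^\infty x^{-1-\alpha/2}dx .$$
Thus $\varepsilon Kg_-\ge g_+-C$ for a constant $C>0$. By symmetry, $\varepsilon Kg_+\ge g_--C$. Adding, we get $T(g_++g_-)\le2C$. Applying $T^{-1}$ gives
$$T^{-1}\mathbf 1\ge\frac{g_++g_-}{2C}\quad\text{a.e.},$$
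where $\mathbf 1$ is the constant function.

The function $\mathcal We_1=\sqrt\pi\,k_a(\cdot,0)$ corresponds to $\varphi=2^{-1/2}T^{-1}\mathbf 1$. By (2.1),
$$\int_{a-\ell}^aw=\operatorname{dist}_\mu\big(\mathcal We_1,PW_{a-\ell}\big)^2\ge\frac{c_1}2\int_{a-\ell<|t|<a}(T^{-1}\mathbf 1)^2dt\ge c\,\ell^{1-\alpha}.$$
If $w$ were in $L^{1/\alpha}$, Hölder's inequality would give $\int_{a-\ell}^aw=o(\ell^{1-\alpha})$ as $\ell\to0$. Hence $w\notin L^{p(\kappa)}$. ∎
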